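\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newtheorem{trm}{Theorem}
\newtheorem{prop}[trm]{Proposition}
\newtheorem{lemma}[trm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[trm]{Definition}
\newtheorem{rmk}[trm]{Remark}

\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\dV}{\,dV_g}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\qi}{\mathbf i}
\newcommand{\qj}{\mathbf j}
\newcommand{\qk}{\mathbf k}
\newcommand{\qn}{\mathbf n}
\newcommand{\qt}{\mathbf t}

\title{Quantization for Palais--Smale sequences of the Liouville functional: a short proof by holonomy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
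\maketitle

\begin{abstract}
Malchiodi, Malizia and Martinazzi recently proved that non-compact Palais--Smale sequences of the Liouville functional on a closed surface concentrate their mass in integer multiples of $8\pi$. We give a short proof of this theorem, and of the accompanying decomposition into bubbles, under the same assumptions. To an approximate solution we attach an $SU(2)$ connection whose curvature is small in $L^1$ on small discs, and we read the mass modulo $8\pi$ from its holonomy. Quantization is thus obtained before any rescaling, and no neck analysis is needed.
\end{abstract}

\tableofcontents

\section{Introduction and statement of the main results}

Let $(M,g)$ be a closed connected Riemannian surface of unit area, let $h\in C^1(M)$ be positive and let $\lambda\ge0$. The mean field equation
\begin{equation}\label{MF}
-\Delta_g u=\lambda\left(\frac{he^u}{\int_M he^u\dV}-1\right)\qquad\text{on }M
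\end{equation}
appears in the prescription of Gaussian curvature \cite{KW74} and in the theory of self-dual vortices \cite{Tar08}. It is the Euler--Lagrange equation of the Liouville functional
\[
J_\lambda(u)=\frac12\int_M|\nabla_g u|^2\dV+\lambda\int_M u\dV-\lambda\log\int_M he^u\dV,
\qquad u\in H^1(M).
\]

For exact solutions of \eqref{MF}, the works of Brezis--Merle \cite{BM91}, Li--Shafrir \cite{LS94} and Li \cite{Li99} show that compactness can fail only when $\lambda$ approaches a positive multiple of $8\pi$. The same question for Palais--Smale sequences stayed open for a long time, and min-max constructions such as \cite{DJLW99,Dja08} avoided it by means of Struwe's monotonicity argument \cite{Str88}. Partial answers were given by Ohtsuka--Suzuki \cite{OS03}, under a stronger hypothesis on the error term, and by Malizia \cite{Mal25}, under a Morse index bound. The general case was settled by Malchiodi, Malizia and Martinazzi \cite{MMM26}. Our aim is to give a simpler proof of their result.

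\medskip

Since $J_\lambda$ does not change when a constant is added to $u$, we work with normalized sequences. Throughout the paper $\lambda_n\ge0$, $\lambda_n\to\lambda_\infty\in[0,+\infty)$, and $u_n\in H^1(M)$ satisfies
\begin{equation}\label{PS}
-\Delta_g u_n=\lambda_n(he^{u_n}-1)+R_n,\qquad R_n\to0\ \text{ in }H^{-1}(M),\qquad \int_M he^{u_n}\dV=1.
\end{equation}
No bound on $J_{\lambda_n}(u_n)$ is assumed. As in \cite{MMM26}, \emph{blow-up} means that $(u_n)$ fails to be precompact in $H^1(M)$.

\begin{trm}[\cite{MMM26}]\label{trmquant}
Let $(u_n)$ satisfy \eqref{PS} and blow up. Then, along a subsequence,
\begin{equation}\label{conv}
\lambda_nhe^{u_n}\dV\rightharpoonup\sum_{j=1}^N8\pi m_j\delta_{a_j}
\end{equation}
for some $N\ge1$, distinct points $a_j\in M$ and positive integers $m_j$. In particular $\lambda_\infty=8\pi\sum_jm_j$, and the Palais--Smale condition (for normalized sequences) holds for $J_\lambda$ whenever $\lambda\notin\{8\pi,16\pi,\dots\}$.
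\end{trm}

A finer statement describes the concentration in terms of the functions $v_n$ defined, as in \cite{Mal25,MMM26}, by
\begin{equation}\label{vn}
-\Delta_gv_n=\lambda_n(he^{u_n}-1),\qquad\int_M(u_n-v_n)\dV=0.
\end{equation}

\begin{trm}[\cite{MMM26}]\label{trmbubbles}
Let $(u_n)$ satisfy \eqref{PS} and blow up. Along a subsequence one can find $\ell\ge1$ and, for $1\le i\le\ell$, points $x_{i,n}\to x^{(i)}$ in $M$, radii $r_{i,n}\downarrow0$ and real numbers $c_{i,n}$ with the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For every $\alpha\in(0,1)$,
\[
v_n(\exp_{x_{i,n}}(r_{i,n}\,\cdot))+2\log r_{i,n}+c_{i,n}\to\Phi_i\qquad\text{in }C^{1,\alpha}_\loc(\R^2),
\]
where $-\Delta\Phi_i=\kappa_ie^{\Phi_i}$ in $\R^2$, $\int_{\R^2}\kappa_ie^{\Phi_i}dx=8\pi$ and $\kappa_i=\lambda_\infty h(x^{(i)})>0$.
\item For each $R>0$ and all large $n$, the balls $B^g_{Rr_{i,n}}(x_{i,n})$ are pairwise disjoint.
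\item For each $i$,
\[
\lim_{R\to\infty}\lim_{n\to\infty}\int_{B^g_{Rr_{i,n}}(x_{i,n})}\!\!\lambda_nhe^{u_n}\dV
=\lim_{R\to\infty}\lim_{n\to\infty}\int_{B^g_{Rr_{i,n}}(x_{i,n})}\!\!\lambda_nhe^{v_n+c_{i,n}}\dV=8\pi.
\]
\item No mass is left outside these balls:
\[
\lim_{R\to\infty}\lim_{n\to\infty}\int_{M\setminus\bigcup_iB^g_{Rr_{i,n}}(x_{i,n})}\lambda_nhe^{u_n}\dV=0.
\]
\end{enumerate}
\end{trm}

In \cite{MMM26}, Theorem~\ref{trmquant} is deduced from Theorem~\ref{trmbubbles}. The latter is proved by extracting bubbles until a scale-invariant $L^p$ bound holds, deriving a pointwise gradient estimate, arranging the bubbles in trees of clusters, and proving decay of the mass on the dyadic annuli of every neck. We go in the opposite direction, and need none of these estimates. The argument has three parts.

\medskip
\noindent\emph{The mass modulo $8\pi$.}
In isothermal coordinates, \eqref{vn} takes the form $-\Delta V=\lambda e^U$, where $U-V$ is controlled in $H^1$. We show in Proposition~\ref{propkey} that the mass $\sigma(R)=\int_{B_R}\lambda e^Udx$ of any such pair satisfies
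\begin{equation}\label{key}
\big|e^{i\sigma(R)/4}-1\big|\le\sqrt{R\,\sigma'(R)}+\sqrt{\sigma(R)}\,\|\nabla(U-V)\|_{L^2(B_R)}\qquad\text{for a.e. }R.
\end{equation}
The proof consists in solving one linear ordinary differential equation along the rays of $B_R$. On a well-chosen small circle around a concentration point, both terms on the right are small. Hence every atom of the limit measure has mass in $8\pi\Z$, however the mass is distributed inside the circle.

\medskip
\noindent\emph{Absence of diffuse mass.}
The argument of Brezis and Merle \cite{BM91} then shows that either the sequence is compact or the limit measure is purely atomic. This proves Theorem~\ref{trmquant}, with no rescaling and without the classification of entire solutions.

\medskip
\noindent\emph{Bubbles from quantization.}
At an atom of mass $8\pi m$ we rescale a disc of maximal concentration carrying mass $8\pi m-1$. The new limit measure is again quantized, so its mass must be all of $8\pi m$: nothing can be lost in a neck. This limit is either a single bubble or a sum of strictly lighter atoms, and Theorem~\ref{trmbubbles} follows by induction on $m$.

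\medskip

The tools behind \eqref{key} are known. It is classical that Liouville's equation expresses the flatness of a connection (see e.g.\ \cite{Fad14}, and \cite{SWX26} for Toda systems), and that holonomy is controlled by the integral of the curvature (see e.g.\ \cite{Yan}). The work closest to ours in method is that of Lee, Li, Wei, Yang and Zhang \cite{LLWYZ26}, who combine these two facts to obtain congruences for the local masses of singular $SU(3)$ Toda systems with smooth, uniformly bounded forcing terms. There the curvature is given by the forcing term. In our setting this would be $R_n$, which need not even be a measure. What we add is a connection built from \emph{both} $U$ and $V$. Its curvature has size $e^{U/2}|\nabla(U-V)|$, a product of two $L^2$ functions controlled by \eqref{PS}. The reduction to discs in Section~\ref{secprel} is essentially the one in \cite{Mal25}. Rescaling by a concentration function is a standard device \cite{Lio84}, and an induction over groups of bubbles already appears in \cite{LS94}.

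The paper \cite{MMM26} also contains an example of clustering bubbles and a criterion which excludes clustering. We do not revisit these two complements.

\paragraph{Notation}
Open Euclidean discs are denoted by $B_r(x)$, with $B_r=B_r(0)$, and geodesic balls by $B^g_r(x)$. Constants $C$ do not depend on $n$. Weak convergence $\mu_n\rightharpoonup\mu$ of measures is tested on compactly supported continuous functions. It implies $\mu(O)\le\liminf\mu_n(O)$ for open sets $O$, and $\limsup\mu_n(K)\le\mu(K)$ for compact sets $K$.

\paragraph{Plan of the paper}
Section~\ref{secprel} states the results we quote and transfers the problem to a planar disc. In Section~\ref{sechol} we prove \eqref{key}. Theorems~\ref{trmquant} and~\ref{trmbubbles} are proved in Sections~\ref{secquant} and~\ref{secbubbles} respectively.

\section{Preliminary facts}\label{secprel}

Besides isothermal coordinates and textbook linear theory (the Sobolev, Poincar\'e and Harnack inequalities, and interior $W^{2,q}$ estimates), we quote only two results. The first is a weak form of the Moser--Trudinger inequality.

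\begin{lemma}[\cite{Tru67}, \cite{Fon93}]\label{MT}
Let $\Omega$ be a disc in $\R^2$, or $\Omega=M$, and let $1\le q<\infty$. The map $w\mapsto e^w$ from $H^1(\Omega)$ to $L^q(\Omega)$ is continuous, and bounded on bounded sets.
\end{lemma}

Here continuity follows from boundedness by $|e^a-e^b|\le|a-b|(e^a+e^b)$ and H\"older's inequality. The second result is needed only for Theorem~\ref{trmbubbles}.

\begin{prop}[\cite{CL91}]\label{CL}
If $\kappa>0$, $-\Delta\Phi=\kappa e^\Phi$ in $\R^2$ and $e^\Phi\in L^1(\R^2)$, then $\int_{\R^2}\kappa e^\Phi dx=8\pi$.
\end{prop}

All the analysis will take place in the following local setting.

\begin{defin}\label{defadm}
Let $D\subset\R^2$ be an open disc. A sequence of pairs $U_n,V_n\in H^1(D)$ is \emph{admissible} on $D$ if
\[
-\Delta V_n=\lambda_ne^{U_n}\ \text{ in }D,\qquad\int_De^{U_n}dx\le C,\qquad W_n:=U_n-V_n\to W\ \text{ in }H^1(D)
\]
for some $W\in H^1(D)$. We then write $\mu_n:=\lambda_ne^{U_n}dx$.
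\end{defin}

To obtain such sequences from \eqref{PS}, note that $u_n-v_n$ has zero mean and solves $-\Delta_g(u_n-v_n)=R_n$. Therefore
\begin{equation}\label{close}
u_n-v_n\to0\qquad\text{in }H^1(M).
\end{equation}
By a \emph{coordinate disc} we mean a disc $D$ whose closure lies in an isothermal chart, in which $g=e^{2\varphi}|dx|^2$. Take $\psi\in C^\infty(\overline D)$ with $\Delta\psi=e^{2\varphi}$ and set
\begin{equation}\label{chart}
U_n:=u_n+\log h+2\varphi,\qquad V_n:=v_n-\lambda_n\psi.
\end{equation}
Then $e^{U_n}dx=he^{u_n}\dV$, and \eqref{vn} becomes $-\Delta V_n=\lambda_ne^{U_n}$. Moreover
\[
W_n=(u_n-v_n)+\log h+2\varphi+\lambda_n\psi
\]
converges in $H^1(D)$ by \eqref{close}. Thus \eqref{chart} is admissible.

\section{A holonomy estimate}\label{sechol}

We compute with quaternions, whose unit sphere is the group $SU(2)$. We only use the multiplication table of $\qi,\qj,\qk$ and the identities $|ab|=|a||b|$ and $|a|^2=a\bar a$.

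\begin{prop}\label{propkey}
Let $\lambda\ge0$, let $U,V\in H^1(B_\rho)$ satisfy $-\Delta V=\lambda e^U$, and set $\sigma(R):=\int_{B_R}\lambda e^Udx$. Then \eqref{key} holds for a.e.\ $R\in(0,\rho)$.
\end{prop}

\begin{proof}
Set $W:=U-V$ and $f:=\sqrt{\lambda/8}\,e^{U/2}$. In the first two steps $U$ and $V$ are arbitrary smooth functions on $\overline{B}_R$, not required to solve any equation.

\medskip
\noindent\emph{Step 1: the connection and its curvature.}
In polar coordinates $(r,\theta)$ let
\[
\qn:=\qi\cos\theta+\qj\sin\theta,\qquad\qt:=\p_\theta\qn=-\qi\sin\theta+\qj\cos\theta.
\]
The unit quaternions $\qn,\qt,\qk$ anticommute, and $\qn\qt=\qk$, $\qt\qk=\qn$, $\qk\qn=\qt$. Denoting partial derivatives by subscripts, define the connection $P\,dr+Q\,d\theta$ by
\[
P:=f\,\qn-\frac{V_\theta}{4r}\,\qk,\qquad Q:=rf\,\qt+\frac{rV_r}{4}\,\qk.
\]
Since $V_\theta/r=-\sin\theta\,\p_1V+\cos\theta\,\p_2V$, both $P$ and $Q$ are smooth on $[0,R]\times\R$. They are $2\pi$-periodic in $\theta$, and $Q(0,\cdot)=0$. We compute
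\begin{align*}
Q_r-P_\theta&=rf_r\,\qt-f_\theta\,\qn+\frac r4\Delta V\,\qk,\\
PQ-QP&=-\frac{rfV_r}{2}\,\qt+\frac{fV_\theta}{2}\,\qn+2rf^2\,\qk.
\end{align*}
As $\nabla f=\frac f2\nabla U$ and $8f^2=\lambda e^U$, the sum of these two lines is
\begin{equation}\label{curv}
F:=Q_r-P_\theta+PQ-QP=\frac f2\big(rW_r\,\qt-W_\theta\,\qn\big)+\frac r4\big(\Delta V+\lambda e^U\big)\qk.
\end{equation}

\medskip
\noindent\emph{Step 2: transport along rays.}
Let $G(r,\theta)$ solve the linear equation
\[
G_r=GP,\qquad G(0,\theta)=1.
\]
Then $G$ is smooth and $2\pi$-periodic in $\theta$. Also $|G|=1$, because $(G\bar G)_r=G(P+\bar P)\bar G=0$. The function $X:=G_\theta-GQ$ vanishes at $r=0$ and satisfies
\[
X_r=G_\theta P+GP_\theta-GPQ-GQ_r=XP-GF.
\]
Hence $(XG^{-1})_r=-GFG^{-1}$, and so
\begin{equation}\label{X}
|X(R,\theta)|\le\int_0^R|F(r,\theta)|\,dr.
\end{equation}
Now put $\beta(\theta):=-\frac R4\int_0^\theta V_r(R,\theta')\,d\theta'$. On the circle $r=R$ we have $Q+\beta'\qk=Rf\,\qt$, whence
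\[
\big(Ge^{\beta\qk}\big)_\theta=\big(X+Rf\,G\qt\big)e^{\beta\qk}.
\]
Integrate over $[0,2\pi]$. By periodicity the left-hand side gives $G(R,0)(e^{\beta(2\pi)\qk}-1)$, and $\beta(2\pi)=-\frac14\int_{B_R}\Delta V\,dx$ by the divergence theorem. Taking norms and using \eqref{curv} and \eqref{X}, we obtain
\begin{equation}\label{smooth}
\Big|\exp\Big(-\frac i4\int_{B_R}\Delta V\,dx\Big)-1\Big|
\le\int_{\p B_R}f\,ds+\frac12\int_{B_R}f|\nabla W|\,dx+\frac14\int_{B_R}|\Delta V+\lambda e^U|\,dx.
\end{equation}

\medskip
\noindent\emph{Step 3: approximation.}
Let $U,V$ be as in the statement, and apply \eqref{smooth} to their mollifications $U^\eps,V^\eps$. Locally in $B_\rho$, these converge to $U,V$ in $H^1$, we have $-\Delta V^\eps=(\lambda e^U)^\eps\to\lambda e^U$ in $L^1$, and $e^{U^\eps/2}\to e^{U/2}$ in $L^2$ by Lemma~\ref{MT}. So all the integrals over $B_R$ converge, the last one to zero. By Fubini's theorem, along a sequence $\eps\to0$ the boundary integral also converges for a.e.\ $R$. Thus, for a.e.\ $R$,
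\[
\big|e^{i\sigma(R)/4}-1\big|\le\int_{\p B_R}f\,ds+\frac12\int_{B_R}f|\nabla W|\,dx.
\]
Since $\int_{B_R}f^2dx=\sigma(R)/8$, $\int_{\p B_R}f^2ds=\sigma'(R)/8$ for a.e.\ $R$, and $2\pi<8$, the Cauchy--Schwarz inequality gives \eqref{key}.
\end{proof}

\section{Quantization: Proof of Theorem \ref{trmquant}}\label{secquant}

We first use Proposition~\ref{propkey} to weigh the atoms of the limit measure.

\begin{lemma}\label{lematoms}
Let $(U_n,V_n)$ be admissible on $D$, with $\mu_n\rightharpoonup\mu$. Then $\mu(\{a\})\in8\pi\Z$ for every $a\in D$.
\end{lemma}

\begin{proof}
Set $\gamma:=\mu(\{a\})$ and $\sigma_n(t):=\mu_n(B_t(a))$. For small $r>0$ let $\eps_r:=\mu(\overline B_{2r}(a))-\gamma$, so that $\eps_r\to0$ as $r\to0$. By weak convergence,
\[
\gamma\le\liminf_{n\to\infty}\sigma_n(r)\le\limsup_{n\to\infty}\sigma_n(2r)\le\gamma+\eps_r.
\]
Choose a radius $t_n\in(r,2r)$ at which \eqref{key} holds for $(U_n,V_n)$ and at which $\sigma_n'$ does not exceed its mean value over $(r,2r)$. Then
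\[
\limsup_{n\to\infty}|\sigma_n(t_n)-\gamma|\le\eps_r,\qquad\limsup_{n\to\infty}t_n\sigma_n'(t_n)\le2\eps_r.
\]
Letting $n\to\infty$ in \eqref{key} we find
\[
|e^{i\gamma/4}-1|\le\frac{\eps_r}4+\sqrt{2\eps_r}+\sqrt{\gamma+\eps_r}\,\|\nabla W\|_{L^2(B_{2r}(a))}.
\]
The right-hand side tends to zero with $r$. Hence $e^{i\gamma/4}=1$.
\end{proof}

Next we run the argument of \cite{BM91}, which is shortened by knowing that each atom has mass at least $8\pi$.

\begin{prop}\label{propalt}
Let $(U_n,V_n)$ be admissible on $D$. Along a subsequence, one of the following holds.
\begin{enumerate}[label=\textup{(\alph*)}]
\item For some function $V$ we have $V_n\to V$ in $C^{1,\alpha}_\loc(D)$ for every $\alpha\in(0,1)$, and $e^{U_n}\to e^{V+W}$ in $L^1_\loc(D)$.
\item There are a finite, possibly empty, set $S\subset D$ and positive integers $m_a$ such that $e^{U_n}\to0$ in $L^1_\loc(D\setminus S)$ and $\mu_n\rightharpoonup\sum_{a\in S}8\pi m_a\delta_a$.
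\end{enumerate}
\end{prop}

\begin{proof}
We may assume that $\mu_n\rightharpoonup\mu$, a finite measure. By Lemma~\ref{lematoms}, the set $S$ of its atoms is finite. Let $d$ be the diameter of $D$ and write
\[
V_n=L_n+H_n,\qquad L_n(x):=\frac1{2\pi}\int_D\log\frac d{|x-y|}\,d\mu_n(y)\ge0.
\]
The function $H_n$ is harmonic in $D$, and $H_n\le V_n\le e^{U_n}+|W_n|$, which is bounded in $L^1(D)$. By the mean value property, $(H_n)$ is locally uniformly bounded from above. By Harnack's inequality, along a subsequence either $H_n\to-\infty$ locally uniformly, or $(H_n)$ is locally uniformly bounded.

We claim that
\begin{equation}\label{BM}
(e^{L_n})\text{ and }(e^{U_n-H_n})\text{ are bounded in }L^q_\loc(D\setminus S)\text{ for every }q\in[1,\infty).
\end{equation}
Given $x_0\in D\setminus S$, choose $B=B_{2\rho}(x_0)\Subset D$ with $\mu(\overline B)<2\pi/q$, so that $\mu_n(B)<2\pi/q$ for large $n$. We may suppose $\mu_n(B)>0$, as otherwise $\lambda_n=0$ and $L_n=0$. For $x\in B_\rho(x_0)$ the contribution of $D\setminus B$ to $L_n(x)$ is bounded, and Jensen's inequality gives
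\[
e^{qL_n(x)}\le C\exp\left(\int_B\log\frac d{|x-y|}\,\frac{d\mu_n(y)}{\mu_n(B)}\right)\le C\int_B\frac d{|x-y|}\,\frac{d\mu_n(y)}{\mu_n(B)}.
\]
Integrating in $x$ proves the claim for $e^{L_n}$. For $e^{U_n-H_n}=e^{L_n}e^{W_n}$ it then follows from Lemma~\ref{MT} and H\"older's inequality.

\medskip
\noindent\textbf{Case 1: $H_n\to-\infty$.}
By \eqref{BM}, $e^{U_n}\to0$ in $L^1_\loc(D\setminus S)$. So $\mu$ is carried by $S$, and (b) follows from Lemma~\ref{lematoms}.

\medskip
\noindent\textbf{Case 2: $(H_n)$ is locally bounded.}
Suppose that $a\in S$. For small $\rho>0$ we have
\[
L_n(x)\ge\frac{\mu_n(B_\rho(a))}{2\pi}\log\frac d{|x-a|+\rho},\qquad\liminf_{n\to\infty}\mu_n(B_\rho(a))\ge8\pi.
\]
Letting $n\to\infty$ and then $\rho\to0$, we get $\liminf_ne^{V_n(x)/2}\ge c|x-a|^{-2}$ near $a$, for some $c>0$. By Fatou's lemma, $\int_De^{V_n/2}dx\to\infty$. This is impossible, because $e^{V_n/2}\le e^{U_n}+e^{-W_n}$ is bounded in $L^1(D)$ by Lemma~\ref{MT}.

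Hence $S=\emptyset$. By \eqref{BM} and $0\le L_n\le e^{L_n}$, both $V_n$ and $\Delta V_n$ are bounded in $L^q_\loc(D)$ for every $q<\infty$. So $(V_n)$ is bounded in $W^{2,q}_\loc(D)$ for every $q<\infty$, and a subsequence converges to some $V$ in $C^{1,\alpha}_\loc(D)$ for every $\alpha\in(0,1)$. Then $U_n\to V+W$ in $H^1_\loc(D)$, and Lemma~\ref{MT} completes the proof of (a).
\end{proof}

\begin{rmk}\label{rmkpatch}
The behaviours of $e^{U_n}dx$ in (a) and (b) exclude each other on every non-empty open set. Suppose that a connected surface is covered by at most countably many discs, carrying admissible sequences whose measures $e^{U_n}dx$ agree on the overlaps. Then, along a diagonal subsequence, the same alternative holds on all the discs.
\end{rmk}

\begin{proof}[Proof of Theorem~\ref{trmquant}]
Since $(u_n)$ blows up, we may pass to a subsequence with no limit point in $H^1(M)$. Cover $M$ by finitely many coordinate discs, and apply Proposition~\ref{propalt} and Remark~\ref{rmkpatch} to the sequences \eqref{chart}.

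If (a) held on all the discs, $v_n$ would converge in $C^1(M)$, and by \eqref{close} $u_n$ would converge in $H^1(M)$. So (b) holds on all of them, which gives \eqref{conv}. We have $N\ge1$, since otherwise $\int_Mhe^{u_n}\dV\to0$, against \eqref{PS}. Testing \eqref{conv} with the constant $1$ gives $\lambda_\infty=8\pi\sum_jm_j$, and the last assertion follows by taking $\lambda_n=\lambda$.
\end{proof}

\begin{rmk}
The only property of $h$ used so far is $\log h\in H^1(M)$. Theorem~\ref{trmquant} therefore holds under this weaker assumption.
\end{rmk}

\section{Extraction of bubbles: Proof of Theorem \ref{trmbubbles}}\label{secbubbles}

In view of Theorem~\ref{trmquant}, from now on we assume $\lambda_\infty>0$.

\begin{defin}\label{defbubble}
Let $(U_n,V_n)$ be admissible on $D$. A \emph{bubble at} $a\in D$ is a sequence $(x_n,r_n)$, with $x_n\to a$ and $0<r_n\to0$, such that for suitable constants $b_n$
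\[
V_n(x_n+r_n\,\cdot)+b_n\to\Phi\qquad\text{in }C^{1,\alpha}_\loc(\R^2)\text{ for every }\alpha\in(0,1),
\]
where $-\Delta\Phi=\lambda_\infty e^\Phi$ and $\int_{\R^2}\lambda_\infty e^\Phi dx=8\pi$. Two bubbles $(x_n,r_n)$ and $(x_n',r_n')$ are \emph{separated} if $|x_n-x_n'|/(r_n+r_n')\to\infty$.
\end{defin}

\begin{prop}\label{propbubbles}
Let $(U_n,V_n)$ be admissible on $D$, with $\mu_n\rightharpoonup\mu$ and $\mu(\{a\})=8\pi m$ for an integer $m\ge1$. Then, along a subsequence, there are $m$ pairwise separated bubbles at $a$.
\end{prop}

\begin{proof}
We use induction on $m$, assuming the statement for all admissible sequences and all atoms of mass less than $8\pi m$. For $m=1$ this assumption is empty.

\medskip
\noindent\emph{Step 1: choice of the scale.}
Since $\mu$ has an atom, we are in alternative (b) of Proposition~\ref{propalt}. Hence there is a closed disc $K\subset D$ centered at $a$ with $\mu(K)=8\pi m$. Let $\nu_n$ be the restriction of $\mu_n$ to $K$. Then $\nu_n(O)\to8\pi m$ for every neighbourhood $O\subset\R^2$ of $a$. As $\nu_n$ has an integrable density with compact support, the function $r\mapsto\max_x\nu_n(B_r(x))$ is continuous and runs from $0$ to $\nu_n(\R^2)$. For large $n$ we can therefore choose $x_n$ and $r_n>0$ with
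\begin{equation}\label{scale}
\nu_n(B_{r_n}(x_n))=\max_{x\in\R^2}\nu_n(B_{r_n}(x))=8\pi m-1.
\end{equation}
Because $\nu_n$ concentrates at $a$, we have $r_n\to0$ and $x_n\to a$.

\medskip
\noindent\emph{Step 2: rescaling.}
Set
\[
\widehat U_n:=U_n(x_n+r_n\,\cdot)+2\log r_n,\qquad\widehat V_n:=V_n(x_n+r_n\,\cdot)+b_n,
\]
with $b_n$ chosen so that $\widehat W_n:=\widehat U_n-\widehat V_n$ has zero mean on $B_1$. Fix $R\ge1$. For large $n$ we have $B_{Rr_n}(x_n)\subset K$ and
\[
\|\nabla\widehat W_n\|_{L^2(B_R)}\le\|\nabla(W_n-W)\|_{L^2(D)}+\|\nabla W\|_{L^2(B_{Rr_n}(x_n))}\to0.
\]
By Poincar\'e's inequality, $\widehat W_n\to0$ in $H^1(B_R)$. The equation and the mass bound are invariant under the rescaling, so $(\widehat U_n,\widehat V_n)$ is admissible on $B_R$ once finitely many terms are dropped.

Along a subsequence $\lambda_ne^{\widehat U_n}dx\rightharpoonup\widehat\mu$ on $\R^2$, and by Remark~\ref{rmkpatch} the same alternative of Proposition~\ref{propalt} holds on all the discs $B_R$, $R=1,2,\dots$ From \eqref{scale} and $\nu_n(\R^2)\to8\pi m$ we get
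\begin{gather}
8\pi m-1\le\widehat\mu(\overline B_1)\le\widehat\mu(\R^2)\le8\pi m,\label{total}\\
\widehat\mu(B_1(y))\le8\pi m-1\qquad\text{for every }y\in\R^2.\label{lighter}
\end{gather}

\medskip
\noindent\emph{Step 3: conclusion.}
In alternative (a), $\widehat V_n$ converges to a solution $\Phi$ of $-\Delta\Phi=\lambda_\infty e^\Phi$ in $\R^2$, and $\widehat\mu=\lambda_\infty e^\Phi dx$. By \eqref{total} and Proposition~\ref{CL}, $\widehat\mu(\R^2)=8\pi$ and $m=1$. So $(x_n,r_n)$ is the required bubble.

In alternative (b), $\widehat\mu=\sum_j8\pi k_j\delta_{y_j}$, with distinct points $y_j$ and positive integers $k_j$. We have $\sum_jk_j=m$ by \eqref{total}, and $k_j<m$ for every $j$ by \eqref{lighter}. Apply the inductive hypothesis to $(\widehat U_n,\widehat V_n)$ at each $y_j$ in turn, on a disc containing all these points. This gives $m$ bubbles $(z_{i,n},s_{i,n})$ for the rescaled sequence. They are pairwise separated, since bubbles at different points always are. Then
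\[
(x_n+r_nz_{i,n},\ r_ns_{i,n}),\qquad1\le i\le m,
\]
are pairwise separated bubbles for $(U_n,V_n)$ at $a$.
\end{proof}

It only remains to pass from isothermal to normal coordinates.

\begin{proof}[Proof of Theorem~\ref{trmbubbles}]
Take a subsequence satisfying \eqref{conv}. Around each $a_j$ choose a coordinate disc, dilated so that $\varphi(a_j)=0$, and apply Proposition~\ref{propbubbles} to \eqref{chart}. In total we obtain $\ell:=\sum_jm_j$ bubbles $(x_{i,n},r_{i,n})$, and along a further subsequence the radii decrease. Bubbles at the same point are separated, and the geodesic distance is locally comparable to the Euclidean one. This proves (ii).

Fix $i$, let $a=x^{(i)}:=\lim_nx_{i,n}$, and let $b_n,\Phi$ be as in Definition~\ref{defbubble}. Identify $T_{x_{i,n}}M$ with $\R^2$ through the orthonormal frame $e^{-\varphi}\p_1,e^{-\varphi}\p_2$. Since the exponential map is smooth and $\varphi(a)=0$, in the chart we have
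\[
\exp_{x_{i,n}}(r_{i,n}y)=x_{i,n}+r_{i,n}T_n(y),\qquad T_n\to\mathrm{id}\ \text{ in }C^\infty_\loc(\R^2).
\]
Recalling that $v_n=V_n+\lambda_n\psi$, we obtain (i) with
\[
\Phi_i:=\Phi-\log h(a),\qquad c_{i,n}:=b_n-2\log r_{i,n}-\lambda_\infty\psi(a)-\log h(a).
\]

Now fix $R>0$ and write $\Omega_n:=B^g_{Rr_{i,n}}(x_{i,n})$. By (i) and a change of variables,
\[
\int_{\Omega_n}\lambda_nhe^{v_n+c_{i,n}}\dV\to\int_{B_R}\kappa_ie^{\Phi_i}dx.
\]
By \eqref{vn}, the divergence theorem and the $C^1$ convergence in (i),
\[
\int_{\Omega_n}\lambda_nhe^{u_n}\dV=-\int_{\p\Omega_n}\p_\nu v_n\,ds_g+o(1)\to-\int_{\p B_R}\p_\nu\Phi_i\,ds=\int_{B_R}\kappa_ie^{\Phi_i}dx.
\]
Letting $R\to\infty$ gives (iii). Finally, the total mass $\int_M\lambda_nhe^{u_n}\dV=\lambda_n$ tends to $8\pi\ell$ by Theorem~\ref{trmquant}, so (iv) follows from (ii) and (iii).
\end{proof}

\end{document}
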